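\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Cp}{\mathbb C^+}

\begin{document}

\title[Edgeworth-type expansion in the free CLT]{A short proof of the Edgeworth-type expansion in the entropic free CLT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Chistyakov--G\"otze expansion for densities in the free central limit theorem under a finite fourth moment, with a smaller remainder. The expansions of the $L_1$ distance, the free entropy and the free Fisher information follow.
\end{abstract}

\maketitle

\section{Introduction}

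The distribution of a sum of free random variables is the free convolution of their distributions, an operation which goes back to Voiculescu \cite{Vo86}. In the central limit theorem for this operation the semicircle law takes the place of the Gaussian law. Unlike classical sums, normalized free sums acquire a bounded density after finitely many steps. One can therefore ask for local and entropic expansions under moment assumptions alone. Background can be found in Hiai and Petz \cite{HP}.

Chistyakov and G\"otze \cite{CG17} obtained such expansions for identically distributed summands with four moments. Here we derive their theorem, in a stronger form, from two elementary facts about free convolution with a semicircle law: an approximate quadratic equation on the real axis, and an exact formula for the distribution function. No truncation and no earlier limit theorem is needed.

Section~2 contains the results and a comparison with earlier work, and Section~3 the auxiliary facts. The density is expanded in Section~4. In Section~5 we estimate the tails and complete the proof of the theorems. Sections~6, 7 and 8 treat the $L_1$ distance, the free entropy and the free Fisher information.

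\section{Results}

Throughout, $\mu$ is a probability measure on $\R$ whose moments $m_k=\int u^k\,\mu(du)$ satisfy
\begin{equation}\label{mom}
m_1=0,\qquad m_2=1,\qquad m_4<\infty .
\end{equation}
Let $\mu_n$ be the law of $(X_1+\dots+X_n)/\sqrt n$, where the $X_j$ are free with law $\mu$. We write $w_t$ for the centered semicircle law of variance $t$, and $p_w(x)=\frac1{2\pi}\sqrt{(4-x^2)_+}$ for the density of $w=w_1$. The positive constants $c,C$, and those implied by $O(\cdot)$, depend only on $\mu$ and may change from line to line. We always assume that $n\ge n_1(\mu)$ is large enough.

The weak convergence $\mu_n\to w$ is due to Voiculescu \cite{Vo85} for bounded summands and to Maassen \cite{Ma} for finite variance. In the same two cases, Bercovici and Voiculescu \cite{BV95} and Wang \cite{Wa} showed that the densities $p_n$ of $\mu_n$ converge uniformly. To describe the next terms, put, as in \cite{CG17},
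\[
a_n=\frac{m_3}{\sqrt n},\qquad b_n=\frac{m_4-m_3^2-1}n,\qquad d_n=b_n+\frac1n,\qquad e_n=\frac{1-b_n}{\sqrt{1-d_n}},
\]
\[
v_n(x)=\Big(1+\frac{d_n}2-a_n^2-\frac1n-a_nx-\Big(b_n-a_n^2-\frac1n\Big)x^2\Big)p_w(e_nx).
\]
We measure the errors by
\[
\varepsilon_n=\int_\R u^4\min\Big(\frac{|u|}{\sqrt n},1\Big)\,\mu(du),\qquad \delta_n=\frac{\varepsilon_n}n .
\]
Note that $\delta_n\ge cn^{-3/2}$, and that $\varepsilon_n\to0$ by dominated convergence. If $\mu$ has a finite absolute moment of order $r$, then $\varepsilon_n=o(n^{-(r-4)/2})$ for $4\le r<5$, and $\varepsilon_n=O(n^{-1/2})$ for $r=5$.

\begin{theorem}\label{main}
Assume \eqref{mom}. For $n\ge n_1(\mu)$ the measure $\mu_n$ has a continuous density $p_n$, and
\begin{equation}\label{local}
|p_n(x+a_n)-v_n(x)|\le\frac{C\delta_n}{(4-e_n^2x^2)_++\delta_n^{2/3}},\qquad x\in\R,
\end{equation}
\begin{equation}\label{tail}
\int_{|x|>2/e_n-1/n}x^2\,p_n(x+a_n)\,dx\le C\delta_n .
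\end{equation}
\end{theorem}

This contains the main theorem of \cite{CG17}, which we now state. Given $\varepsilon_{n1}>0$, let
\[
I_n=\Big\{x:|x-a_n|\le\frac2{e_n}-\frac{\varepsilon_{n1}}n\Big\},\qquad
I_n^*=\Big\{x:|x-a_n|\le\frac2{e_n}-\sqrt{\frac{\varepsilon_{n1}}n}\Big\}.
\]

\begin{theorem}[{\cite[Theorem 2.1]{CG17}}]\label{CG}
Assume \eqref{mom}. There are positive sequences $\varepsilon_{n1},\varepsilon_{n2}\to0$ such that $p_n(x+a_n)=v_n(x)+\rho_{n1}(x)+\rho_{n2}(x)$ on $I_n-a_n$, where
\begin{align*}
|\rho_{n1}(x)|&\le\frac{\varepsilon_{n1}}n\,\frac C{(4-e_n^2x^2)^{3/2}},&&x\in I_n^*-a_n,\\
|\rho_{n1}(x)|&\le\sqrt{\frac{\varepsilon_{n1}}n}\,\frac C{(4-e_n^2x^2)^{1/2}},&&x\in(I_n\setminus I_n^*)-a_n,
\end{align*}
and $\rho_{n2}$ is continuous with $0\le\rho_{n2}\le C$ and $\int_{I_n-a_n}\rho_{n2}\,dx=o(n^{-2})$. In addition, $\mu_n(\R\setminus I_n)\le\varepsilon_{n2}/n$.
\end{theorem}

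We shall see that one can take $\rho_{n2}=0$, $\varepsilon_{n1}=\varepsilon_n$ and $\varepsilon_{n2}=C\varepsilon_n$. The explicit sequences of \cite{CG17} are covered as well (Remark~\ref{rates}).

Chistyakov and G\"otze first expanded the density for bounded summands \cite{CG13} and under eight moments \cite{CG11}. G\"otze and Reshetenko \cite{GR} obtained further terms away from the edges, under stronger assumptions. The proof of Theorem~\ref{CG} in \cite{CG17} passes to a truncated measure and locates the roots of a quintic equation for its subordination function. It then compares the boundary values of the truncated and the original subordination functions in a chain of propositions. The tail bound is taken from the Edgeworth expansion for distribution functions in \cite{CG13}. In our proof, Lemmas~\ref{quad} and \ref{stab} replace the truncation, the quintic and the comparison, and Lemma~\ref{df} replaces the appeal to \cite{CG13}.

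Several ingredients are borrowed. The reduction to a semicircular convolution (Lemma~\ref{rep}) is due to Belinschi and Nica \cite{BN}. Wang \cite{Wa} combined it with Biane's results \cite{Bi} to prove convergence of the densities without a rate, and his argument is the closest in outline to ours. In \cite{CG17} the same reduction supplies a priori bounds. Our comparison measure is a free Meixner law, and the idea of approximating $\mu_n$ by such laws comes from \cite{CG13}. Perturbed quadratic equations, with a continuity argument to select the root, are standard for random matrices and for free Berry--Esseen bounds; see for instance \cite{Bai,MS}.

We turn to the consequences. The leading terms in the three corollaries are those found by Chistyakov and G\"otze.

\begin{corollary}\label{L1}
Under \eqref{mom},
\[
\int_\R|p_n(x)-p_w(x)|\,dx=\frac{2|m_3|}{\pi\sqrt n}+O\Big(\frac{1+\varepsilon_n\log n}n\Big).
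\]
\end{corollary}

For independent summands, convergence of the entropy was proved by Barron \cite{Ba}. Bobkov, Chistyakov and G\"otze \cite{BCG13,BCG14} expanded the entropy and the Fisher information. For a measure $\nu$ with density $p$, Voiculescu's free counterparts of these quantities (see \cite{Vo93,HP}) are
\[
\chi(\nu)=\iint\log|x-y|\,p(x)p(y)\,dx\,dy+\frac34+\frac12\log2\pi,\qquad
\Phi(\nu)=\frac{4\pi^2}3\int p^3\,dx .
\]
Wang \cite{Wa} proved that $\chi(\mu_n)\to\chi(w)$ and $\Phi(\mu_n)\to\Phi(w)=1$.

\begin{corollary}\label{ent}
Under \eqref{mom}, $\displaystyle\chi(w)-\chi(\mu_n)=\frac{m_3^2}{6n}+O\Big(\frac{\varepsilon_n}n\Big)$.
\end{corollary}

\begin{corollary}\label{fis}
Under \eqref{mom}, $\displaystyle\Phi(\mu_n)-\Phi(w)=\frac{m_3^2}n+O\Big(\frac{\varepsilon_n}n\Big)$.
\end{corollary}

The last two remainders are always $o(1/n)$. They are $O(n^{-3/2})$ under five absolute moments, a rate which is stated in \cite{CG17} under six.

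\section{Auxiliary results}

For a probability measure $\nu$ and $z$ in the upper half-plane $\Cp$, let $G_\nu(z)=\int(z-u)^{-1}\nu(du)$ and $F_\nu=1/G_\nu$. If $G_\nu$ extends continuously to $\Cp\cup\R$, then $\nu$ has the density $-\frac1\pi\Im G_\nu(x)$, by Stieltjes inversion. We use three general facts.

\begin{enumerate}
\item[(A)] (\cite{BV93,Ma}.) The function $F_\nu$ has an inverse near infinity in each cone $|\Re z|<\alpha\Im z$, and $F_\nu^{-1}(z)-z$ is additive under the free convolution $\boxplus$. For measures of finite variance, means and variances are additive too.
\item[(B)] (Nevanlinna's representation, \cite[Proposition 2.2]{Ma}.) Since $m_1=0$ and $m_2=1$, there is a probability measure $\tau$ with $F_\mu(z)=z-G_\tau(z)$.
\item[(C)] (\cite{Bi}.) For every probability measure $\lambda$ and every $t>0$, the function $g=G_{\lambda\boxplus w_t}$ satisfies $g(z)=G_\lambda(z-tg(z))$ on $\Cp$ and extends continuously to $\Cp\cup\R$.
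\end{enumerate}

Let $T$ be a classical random variable with law $\tau$. We first transfer the moment assumptions to $T$.

\begin{lemma}\label{tau}
We have $\E T=m_3$, $\E T^2=m_4-1$ and
\[
c\,\varepsilon_n\le n^{-1/2}+\E\big[T^2\min(|T|/\sqrt n,1)\big]\le C\varepsilon_n .
\]
\end{lemma}

\begin{proof}
Write $zG_\mu(z)=1+h$, where $h=z^{-2}+m_3z^{-3}+z^{-3}\int\frac{u^4}{z-u}\,\mu(du)$. For $z=iy$ and $y\to\infty$,
\[
G_\tau(z)=\frac{zh}{1+h}=\frac1z+\frac{m_3}{z^2}+\frac1{z^2}\int\frac{u^4\,\mu(du)}{z-u}-\frac1{z^3}-\frac{2m_3}{z^4}+O(y^{-5}).
\]
The imaginary parts give
\[
\E\frac{y^2T^2}{y^2+T^2}=\int\frac{y^2u^4}{y^2+u^2}\,\mu(du)-1+O(y^{-2}).
\]
Hence $\E T^2=m_4-1$ by monotone convergence, and the real parts then give $\E T=m_3$. Subtracting the last display from its limit, we find that the bounded function
\[
y\mapsto\E\frac{T^4}{y^2+T^2}-\int\frac{u^6}{y^2+u^2}\,\mu(du)
\]
is $O(y^{-2})$. Its average over $0<y<\sqrt n$ is therefore $O(n^{-1/2})$. The same average of $u^2/(y^2+u^2)$ is $k\arctan(1/k)$ with $k=|u|/\sqrt n$, which lies between $\frac\pi4\min(k,1)$ and $\frac\pi2\min(k,1)$. Since $\varepsilon_n\ge cn^{-1/2}$, the lemma follows.
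\end{proof}

From now on we write $a,b,\delta$ for $a_n,b_n,\delta_n$, and set
\begin{equation}\label{par}
t=1-\frac1n,\qquad\kappa=b-\frac1n,\qquad s=e_n^{-2}=t+b+O(n^{-2})=1+\kappa+O(n^{-2}).
\end{equation}
Let $U=(T-m_3)/\sqrt n$. The function $\psi(u)=u^2\min(|u|,1)$ satisfies $\psi(u+v)\le8\psi(u)+8\psi(v)$, so Lemma~\ref{tau} gives
\begin{equation}\label{U}
\E U=0,\qquad\E U^2=b,\qquad\E\psi(U)\le C\delta .
\end{equation}
Let $\nu$ be the free convolution of the law of $U$ with $w_t$. Put $g=G_\nu$, and let $q=-\frac1\pi\Im g$ be the continuous density of $\nu$. By (C),
\begin{equation}\label{sub}
g(z)=\E\frac1{\omega-U},\qquad\text{where}\quad\omega=\omega(z)=z-tg(z),\quad z\in\Cp .
\end{equation}
Taking imaginary parts gives $\Im\omega=\Im z+t\,\Im\omega\;\E|\omega-U|^{-2}$. As in \cite{Bi}, we conclude that
\begin{equation}\label{apr}
\E|\omega-U|^{-2}\le1/t,\qquad|g|\le t^{-1/2},\qquad|\omega|\ge1/2 .
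\end{equation}
The second bound follows from the first by the Cauchy--Schwarz inequality. The third follows by Jensen's inequality, which gives $|\omega|^2+b=\E|\omega-U|^2\ge t$.

\begin{lemma}[\cite{BN,Wa}]\label{rep}
For $z\in\Cp$ we have $F_{\mu_n}(z+a)=z+a-g(z)$.
\end{lemma}

\begin{proof}
Let $\mu'$ be the law of $X_1/\sqrt n$, and put $\xi=z+a-g(z)$. By (B) and \eqref{sub}, $F_{\mu'}(\omega+a)=\omega+a-g/n=\xi$. For $z=iy$ with $y$ large, (A) now yields $F_{\mu_n}^{-1}(\xi)=n(\omega+a)-(n-1)\xi=z+a$. The identity extends to $\Cp$ by analyticity.
\end{proof}

\section{Local asymptotic expansion}

We show that $g$ nearly solves the quadratic equation satisfied by $G_{w_s}$.

\begin{lemma}\label{quad}
We have $q(0)\to1/\pi$ as $n\to\infty$, and
\[
q(x)\,\big|sg(x)^2-xg(x)+1\big|\le C\delta,\qquad x\in\R .
\]
\end{lemma}

\begin{proof}
Let $z\in\Cp$. By \eqref{sub}, \eqref{apr} and the Cauchy--Schwarz inequality,
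\begin{equation}\label{first}
\omega g-1=\E\frac U{\omega-U},\qquad|\omega g-1|\le\sqrt{b/t}.
\end{equation}
Letting $z\to0$ gives $|tg(0)^2+1|\le\sqrt{b/t}$. Thus $g(0)\to-i$, which is the first claim. Next,
\[
\frac U{\omega-U}=\frac U\omega+\frac{U^2}{\omega^2}+\frac{U^2}\omega\Big(\frac1{\omega-U}-\frac1\omega\Big).
\]
The bracket is at most $2/\Im\omega$ in modulus. It equals $U/(\omega(\omega-U))$, so it is also at most $2|U|/\Im\omega$. Taking expectations and using \eqref{U}, we get
\[
\Big|\omega g-1-\frac b{\omega^2}\Big|\le\frac{4\,\E\psi(U)}{\Im\omega}\le\frac{C\delta}{\Im\omega}.
\]
Now write
\[
sg^2-zg+1=(s-t-b)g^2+b\Big(g^2-\frac1{\omega^2}\Big)-\Big(\omega g-1-\frac b{\omega^2}\Big).
\]
By \eqref{par}, \eqref{apr} and \eqref{first}, the first two terms on the right are $O(n^{-3/2})=O(\delta)$. Multiply by $\Im\omega$ and let $z\to x$. Since $\Im\omega\to\pi tq(x)\le1$, the lemma follows.
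\end{proof}

Let $q_0(x)=e_np_w(e_nx)$ be the density of $w_s$. For every real $x$, the roots $g_0(x),g_1(x)$ of $s\zeta^2-x\zeta+1$ can be labelled so that $\Im g_0=-\pi q_0$ and $\Im g_1=\pi q_0$. Then $|g-g_1|\ge q+q_0$ and $|g-g_0|\ge|q-q_0|$. Factoring the quadratic in Lemma~\ref{quad}, we obtain a constant $K=K(\mu)>0$ such that
\begin{equation}\label{cubic}
q\,|q^2-q_0^2|\le q\,(q+q_0)\,|g-g_0|\le K\delta\qquad\text{on }\R .
\end{equation}
Put $J=\{x:q_0(x)^3>3K\delta\}$. This is an interval, and it contains $[-\frac74,\frac74]$ for large $n$.

\begin{lemma}\label{stab}
On $J$ we have $|g-g_0|\le C\delta/q_0^2\le C\delta^{1/3}$. Outside $J$ we have $q+q_0\le C\delta^{1/3}$.
\end{lemma}

\begin{proof}
At a point of $J$ with $q=q_0/2$, the left side of \eqref{cubic} would be $\frac38q_0^3>K\delta$. So there is no such point. Since $q(0)/q_0(0)\to1$, continuity shows that $q>q_0/2$ throughout $J$, and \eqref{cubic} gives the first claim. Outside $J$ we have $q_0^3\le3K\delta$. There, either $q\le2q_0$, or \eqref{cubic} gives $\frac34q^3\le K\delta$.
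\end{proof}

\begin{proof}[Proof of \eqref{local}]
For $x\in J$ we have $2\Re g_0=e_n^2x$ and $|g_0|^2=e_n^2=1-\kappa+O(n^{-2})$. Hence
\begin{equation}\label{den}
\begin{aligned}
|x+a-g_0|^2&=(x+a)^2-e_n^2x(x+a)+e_n^2\\
&=1+ax+a^2+\kappa(x^2-1)+O(n^{-3/2}).
\end{aligned}
\end{equation}
By Lemma~\ref{stab}, it follows that $|x+a-g|\ge\frac12$ on $J$. This also holds outside $J$, where $|x|>\frac74$ and $|g|\le t^{-1/2}$. By Lemma~\ref{rep}, $G_{\mu_n}$ therefore extends continuously to $\Cp\cup\R$, and $\mu_n$ has the continuous density given by
\begin{equation}\label{pq}
p_n(x+a)=-\frac1\pi\Im\frac1{x+a-g(x)}=\frac{q(x)}{|x+a-g(x)|^2}\le4q(x).
\end{equation}

Let $x\in J$. Replacing $g$ by $g_0$ in \eqref{pq} changes the value by at most $C|g-g_0|\le C\delta/q_0^2$. By \eqref{den} and $e_n=1-\kappa/2+O(n^{-2})$, the new value is
\[
\frac{e_np_w(e_nx)}{|x+a-g_0|^2}=\Big(1+\frac\kappa2-a^2-ax-(\kappa-a^2)x^2\Big)p_w(e_nx)+O(n^{-3/2}).
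\]
The main term is $v_n(x)$, because $\kappa/2=d_n/2-1/n$. Since $q_0^2\ge c\,(4-e_n^2x^2+\delta^{2/3})$ on $J$, this proves \eqref{local} there.

Outside $J$, the left side of \eqref{local} is at most $4q+Cq_0\le C\delta^{1/3}$, while the denominator on the right is at most $C\delta^{2/3}$. So \eqref{local} holds there too.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{CG}}

It remains to estimate the tails. The next lemma bounds the whole tail of $\nu$ using the value of its density at a single point. It starts from the integrated form \eqref{pot} of \eqref{sub}. Formulas of this kind for the logarithmic potential are known; see \cite{CBG}.

\begin{lemma}\label{df}
For $x\ge3/2$,
\[
\nu(\{|u|>x\})\le\PP(|U|>x/4)+C\,\frac{q(x)^3+q(-x)^3}{x^3}.
\]
\end{lemma}

\begin{proof}
With the principal branch of the logarithm,
\begin{equation}\label{pot}
\int\log(z-u)\,\nu(du)=\E\log(\omega-U)+\frac t2\,g(z)^2,\qquad z\in\Cp .
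\end{equation}
Indeed, both sides have the derivative $g=g\omega'+tgg'$, and both are $\log z+o(1)$ as $z=iy\to\infty$.

Put $\theta=\arg(\omega-U)\in(0,\pi)$. By \eqref{sub}, $t\,\Im g=\Im z-\Im\omega$ and $\Im\omega\,\Re g=\E\sin\theta\cos\theta$. The imaginary part of \eqref{pot} therefore reads
\begin{equation}\label{angle}
\int\arg(z-u)\,\nu(du)=\E(\theta-\sin\theta\cos\theta)+\Im z\,\Re g(z).
\end{equation}
Here $\theta-\sin\theta\cos\theta=\int_0^\theta2\sin^2\phi\,d\phi\le\min(\pi,\theta^3)$.

Take $z=x+iy$. Since $t|g|\le1$, we have $\Re\omega\ge x-1\ge x/3$. On the event $U\le x/4$ it follows that $\theta\le\tan\theta\le12\,\Im\omega/x$. Letting $y\downarrow0$ in \eqref{angle}, we obtain
\[
\pi\,\nu((x,\infty))\le\pi\,\PP(U>x/4)+(12\pi q(x)/x)^3 .
\]
The same argument for $-U$ bounds the left tail.
\end{proof}

\begin{proof}[Proof of \eqref{tail}]
Let $x_n=2/e_n-1/n$. For $|x|\ge x_n$ we have $q_0(x)\le Cn^{-1/2}\le C\delta^{1/3}$, so $q(x)^3\le C\delta$ by Lemma~\ref{stab}. Lemma~\ref{df} and \eqref{U} now give
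\begin{align*}
\int_{|u|>x_n}u^2\,\nu(du)&=x_n^2\,\nu(\{|u|>x_n\})+\int_{x_n}^\infty2x\,\nu(\{|u|>x\})\,dx\\
&\le16\,\E\big[U^2\mathbf 1_{\{|U|>x_n/4\}}\big]+C\delta\le C\delta .
\end{align*}
In view of \eqref{pq}, this proves \eqref{tail} and completes the proof of Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CG}]
Take any sequence $\varepsilon_{n1}\to0$ with $\varepsilon_n\le\varepsilon_{n1}\le1$ for $n\ge n_1(\mu)$. Set $\rho_{n2}=0$ and $\rho_{n1}(x)=p_n(x+a)-v_n(x)$. For $x\in I_n-a$, put $\Delta=4-e_n^2x^2$ and $\gamma=\varepsilon_{n1}/(n\Delta)$. Then $\varepsilon_{n1}/n\le\Delta\le4$, so $\gamma\le1$. By \eqref{local},
\[
|\rho_{n1}(x)|\le C\gamma\le C\min\big(2\gamma\Delta^{-1/2},\sqrt\gamma\,\big).
\]
These are the two required bounds, and both hold on all of $I_n-a$. Finally, $I_n-a$ contains $[-x_n,x_n]$, so \eqref{tail} gives $\mu_n(\R\setminus I_n)\le C\varepsilon_n/n$.
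\end{proof}

\begin{remark}\label{rates}
Up to constant factors, the sequences constructed in \cite{CG17} are
\begin{align*}
\varepsilon_{n1}&=n^{-1/2}+\inf_\epsilon\Big(\epsilon+\epsilon^{-2}\,\E\big[T^2\mathbf 1_{\{|T|>\epsilon\sqrt{n-1}\}}\big]\Big),\\
\varepsilon_{n2}&=n^{-(r-4)/2}\inf_\epsilon\Big(\epsilon^{5-r}+\epsilon^{-r}\int_{|u|>\epsilon\sqrt n}|u|^r\,\mu(du)\Big).
\end{align*}
Here $0<\epsilon\le10^{-1/2}$, and $\mu$ has a finite absolute moment of order $r\in[4,5]$. Both sequences are at least $c\,\varepsilon_n$. For the second, apply $\min(k,1)\le k^{r-4}(\epsilon^{5-r}+\mathbf 1_{\{k>\epsilon\}})$ with $k=|u|/\sqrt n$. For the first, use the same inequality with $r=4$, together with Lemma~\ref{tau}. Thus the proof above also gives the rates of \cite{CG17}.
\end{remark}

\section{Asymptotic expansion of the $L_1$ distance}

We prove Corollary~\ref{L1}. Put $\rho_n(x)=p_n(x+a)-v_n(x)$. Integrating \eqref{local} over $|x|\le2/e_n$ and using \eqref{tail} elsewhere, we get
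\begin{equation}\label{rho}
\int_\R(1+|x|)\,|\rho_n(x)|\,dx\le C\delta\log(1/\delta)\le C\delta\log n .
\end{equation}
Also $\int|p_w(e_nx)-p_w(x)|\,dx=|e_n^{-1}-1|=O(1/n)$. Hence
\[
\int|p_n-p_w|\,dx=\int|f|\,dx+O(n^{-1}+\delta\log n),\qquad f(x)=(1-ax)p_w(x)-p_w(x+a).
\]
If $a=0$ we are done. Otherwise, put
\[
k(x)=-xp_w(x)-p_w'(x)=\frac{x^3-3x}{2\pi\sqrt{4-x^2}},\qquad|x|<2 .
\]
On $|x|\le\frac95$, Taylor's formula gives $f=ak+O(a^2)$. On each of the two remaining half-lines $f$ does not change sign. Indeed, $f$ vanishes for $|x|>3$, and for $|x|\le3$ we have
\[
(1-ax)^2(4-x^2)-\big(4-(x+a)^2\big)=2ax(x^2-3)+O(a^2).
\]
Moreover, $k>0$ on $(\frac95,2)$, and
\[
\int_{9/5}^\infty f\,dx=\int_{9/5}^{9/5+a}p_w\,dx-a\int_{9/5}^2xp_w\,dx=a\int_{9/5}^2k\,dx+O(a^2).
\]
The left half-line is treated in the same way. Thus $\int|f|\,dx=|a|\int_{-2}^2|k|\,dx+O(a^2)$. The substitution $x=2\cos\phi$ gives $\int_{-2}^2|k|\,dx=\frac1\pi\int_0^\pi|\cos3\phi|\,d\phi=2/\pi$, and Corollary~\ref{L1} follows.

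\section{Asymptotic expansion of the free entropy}

We prove Corollary~\ref{ent}. Write $\mathcal E(f_1,f_2)=-\iint\log|x-y|f_1(x)f_2(y)\,dx\,dy$ and $\mathcal E(f)=\mathcal E(f,f)$. The potentials $L_j(x)=\int y^j\log|x-y|\,p_w(y)\,dy$, $j=0,1$, are $O(1+|x|)$ on $\R$. On $[-2,2]$ they are
\[
L_0(x)=\frac{x^2}4-\frac12,\qquad L_1(x)=\frac{x^3}6-x .
\]
The first formula is classical \cite{HP}. The second follows from $L_1'=xL_0'-1$ and $L_1(0)=0$. In particular, $\mathcal E(xp_w)=-\int xL_1p_w\,dx=2/3$.

We align the edges by passing to the density $\tilde p(x)=e_n^{-1}p_n(a+x/e_n)$. With $f=\tilde p-p_w$,
\begin{equation}\label{split}
\chi(w)-\chi(\mu_n)=\log e_n+\mathcal E(\tilde p)-\mathcal E(p_w)=\log e_n-2\int L_0f\,dx+\mathcal E(f).
\end{equation}
We have $\int f\,dx=0$ and $\int x^2f\,dx=e_n^2(1+a^2)-1=a^2-\kappa+O(n^{-2})$. By \eqref{tail}, replacing $L_0$ by $x^2/4-1/2$ on the whole line changes \eqref{split} by $O(\delta)$. Since $\log e_n=-\kappa/2+O(n^{-2})$, we obtain
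\begin{equation}\label{split2}
\chi(w)-\chi(\mu_n)=-\frac{a^2}2+\mathcal E(f)+O(\delta).
\end{equation}

Write $f=-axp_w+h$. By \eqref{local}, \eqref{rho} and the form of $v_n$,
\[
|h|\le C,\qquad N:=\int(1+|x|)\,|h(x)|\,dx\le C(n^{-1}+\delta\log n).
\]
Hence $|a\,\mathcal E(xp_w,h)|\le C|a|N=O(\delta)$. Further, the inequality
\[
\big|\log|x-y|\big|\le\log n+|x|+|y|+\Big(\log\frac1{n|x-y|}\Big)_+
\]
gives $|\mathcal E(h)|\le CN^2\log n+CN/n=O(n^{-2}\log^3n)=O(\delta)$. Therefore $\mathcal E(f)=\frac23a^2+O(\delta)$. The right side of \eqref{split2} thus equals $a^2/6+O(\delta)$, as claimed.

\section{Asymptotic expansion of the free Fisher information}

Finally, we prove Corollary~\ref{fis}. We have $v_n^2\le C(4-e_n^2x^2)_+$ and, by \eqref{local}, $\rho_n^2\le C\delta^{2/3}$. Using \eqref{local} once more, we get
\[
|p_n(x+a)^3-v_n(x)^3|\le C|\rho_n(x)|\big(v_n(x)^2+\rho_n(x)^2\big)\le C\delta,\qquad x\in\R .
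\]
We apply this for $|x|\le2/e_n$. Elsewhere we use $p_n^3\le Cp_n$ and \eqref{tail}. This gives $\Phi(\mu_n)=\frac{4\pi^2}3\int v_n^3\,dx+O(\delta)$. Now
\[
v_n(x)^3=\Big(1+\frac{3\kappa}2-3a^2-3ax+(6a^2-3\kappa)x^2+O(n^{-3/2})\Big)p_w(e_nx)^3,
\]
and $\frac{4\pi^2}3p_w^3$ is an even probability density with second moment $2/3$. Consequently
\[
\Phi(\mu_n)=\Big(1+\frac\kappa2\Big)\Big(1-\frac\kappa2+a^2\Big)+O(\delta)=1+a^2+O(\delta),
\]
which is the assertion of Corollary~\ref{fis}.

\end{document}
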